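# A short proof of the Adams–Zapletal theorem on closed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Zapletal proved that if a closed graph $G$ on a compact metrizable space has countable loose number, then $\mathfrak b<\kappa(G)$ holds in some generic extension. We give a short proof that uses neither generic ultrapowers nor the theory of Suslin forcing. The same argument characterizes the graphs for which $\mathfrak b<\kappa(G)$ can be forced, and it always gives a model with $\mathfrak b=\aleph_1$.

## 1. Introduction

Throughout, $(X,d)$ is a compact metric space and $G$ is a *closed graph* on $X$. This means that $G$ is symmetric and irreflexive, and that $G\cup\Delta$ is closed in $X^2$, where $\Delta$ is the diagonal. Put
$$N(y)=\{x:(x,y)\in G\},\qquad N_n(y)=\{x\in N(y): d(x,y)<2^{-n}\}.$$
Then $N(y)\cup\{y\}$ is closed. The set $N_n(y)$ is relatively open in it, and hence is $\sigma$-compact.

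An *anticlique* is a set containing no edge. A set $L\subseteq X$ is *loose* if for every $y\in X$ there is $n$ with $L\cap N_n(y)=\emptyset$. The graph has *countable loose number* if $X$ is a countable union of loose sets.

The cardinal $\kappa(G)$ is the least size of a subset of $X$ not covered by countably many compact anticliques. It is $\infty$ if there is no such subset. The bounding number $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is not a countable union of pointwise bounded sets. For functions, $f\le g$ always means pointwise inequality.

The main result of Adams and Zapletal is the following. All references to [1] are to its arXiv version.

**Theorem 1** ([1, Theorem 1.3]). *If $G$ has countable loose number, then $\mathfrak b<\kappa(G)$ holds in some generic extension.*

### The previous proof

The only earlier proof I know is the original one. It iterates a forcing that adds a compact anticlique. The difficulty, as the authors explain, is that countable loose number is not known to persist in the intermediate models.

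They get around this with the absoluteness of the countable chain condition (ccc) for Suslin forcings and a new theorem on Suslin forcings that add no dominating reals [1, Fact 4.2 and Theorem 4.3]. The latter uses a possibly ill-founded generic ultrapower, a pair of interleaved generic filters, and Hechler forcing over countable models. It preserves only unbounded sequences of length greater than $\omega_1$, so it does not yield $\mathfrak b=\aleph_1$.

### What is new

We replace that machinery with one definition.

**Definition.** A *$G$-tree* is a family $\langle C_s,y_s:s\in\omega^{<\omega}\rangle$ of nonempty compact sets $C_s\subseteq X$ and points $y_s\in X$ such that
$$C_{s^\frown n}\subseteq C_s\cap N_n(y_s)\qquad\text{for all }s\text{ and }n.$$

The nonexistence of a $G$-tree follows from countable loose number, is absolute, and is all that the forcing argument needs.

**Theorem 2.**

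(a) *If there is a $G$-tree, then $G$ does not have countable loose number, and $\kappa(G)\le\mathfrak b$ holds in $V$ and in every generic extension.*

(b) *If there is no $G$-tree, then for every regular $\theta\ge\aleph_2$ some ccc forcing forces $\mathfrak b=\aleph_1$ and $\kappa(G)\ge\theta$.*

Theorem 1 follows at once: by (a), a graph of countable loose number has no $G$-tree, so (b) applies. Sections 2–4 prove Theorem 2. Section 5, which is not needed for that proof, answers three questions from [1].

### Credit and background

The forcing is that of [1, Definition 2.1], where it is described as previously known; see also [3]. Lemma 6 is [1, Proposition 2.2], and the compatibility check in Lemma 7 adapts the one in [1, Theorem 3.9]. Both are proved in full below.

Limits of conditions were used to avoid dominating reals by Miller [7], and the method was developed in [4] and [2]. Lemma 8 and the induction in Section 4 are standard arguments of that kind. The definition of a $G$-tree is modelled on the schemes used in Hurewicz-type theorems [6, §21] and on [1, Example 5.2].

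As usual, $X$ and its closed subsets, as well as $G\cup\Delta$, are coded by reals and reinterpreted in generic extensions. Beyond the basics of forcing, the proof of Theorem 2 uses two textbook facts [5, Chapters 16 and 25].

* **(F1)** $\Sigma^1_1$ and $\Pi^1_1$ statements with real parameters are absolute between a model and its generic extensions (Mostowski).
* **(F2)** A finite support iteration of ccc forcings is ccc. At a limit stage of uncountable cofinality, every real has already appeared at an earlier stage.

## 2. Three facts about $G$-trees

**Lemma 3.** *The existence of a $G$-tree is absolute between $V$ and its generic extensions.*

*Proof.* Let $\mathcal K(X)$ be the compact metric space of nonempty compact subsets of $X$. For $C,C'\in\mathcal K(X)$ and $y\in X$, the relation $C'\subseteq C\cap N_n(y)$ is the conjunction of
$$C'\subseteq C,\qquad C'\times\{y\}\subseteq G\cup\Delta,\qquad C'\subseteq\{x:0<d(x,y)<2^{-n}\}.$$
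The first two conditions are closed and the third is open. So the $G$-trees form a Borel subset of $(\mathcal K(X)\times X)^{\omega^{<\omega}}$, uniformly in the codes for $X$ and $G$. The assertion that this set is nonempty is $\Sigma^1_1$, and (F1) applies. ∎

**Lemma 4.** *If there is a $G$-tree, then some subset of $X$ of size at most $\mathfrak b$ is not covered by countably many loose sets.*

*Proof.* For $f\in\omega^\omega$, use compactness to choose $x_f\in\bigcap_k C_{f\restriction k}$. Let $L$ be loose. For each $s$, the set $L$ misses $N_n(y_s)$, and hence $C_{s^\frown n}$, for all large $n$. Thus $\{s:C_s\cap L\ne\emptyset\}$ is a finitely branching tree. Every $f$ with $x_f\in L$ is a branch of it, so $\{f:x_f\in L\}$ is pointwise bounded.

Take $F\subseteq\omega^\omega$ of size $\mathfrak b$ that is not a countable union of pointwise bounded sets. Then $\{x_f:f\in F\}$ is as required. ∎

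*Proof of Theorem 2(a).* The first assertion follows from Lemma 4. Next, every compact anticlique $K$ is loose: a point of $K$ has no neighbor in $K$, and any other point has a neighborhood missing $K$. So Lemma 4 also gives $\kappa(G)\le\mathfrak b$. By Lemma 3, this argument works in every generic extension. ∎

The next lemma is our substitute for a cover by loose sets. It thins out any uncountable family of points until it is loose up to countably many exceptions at each point.

**Lemma 5.** *Suppose there is no $G$-tree. Let $\langle x_\xi:\xi\in I\rangle$ be points of $X$, with $I$ uncountable. Then there is an uncountable $J\subseteq I$ such that*
$$\text{for every }y\in X\text{ there is }n\text{ for which }\{\xi\in J:x_\xi\in N_n(y)\}\text{ is countable.}\tag{1}$$

*Proof.* Call $A\subseteq X$ *large* if $\{\xi\in I:x_\xi\in A\}$ is uncountable. Suppose no $J$ works, and let $C$ be a large compact set. The failure of (1) for $J=\{\xi\in I:x_\xi\in C\}$ gives a point $y$ such that $C\cap N_n(y)$ is large for every $n$. Each of these sets is $\sigma$-compact, so it has a large compact subset. Starting from $C_\emptyset=X$ and repeating this step, we build a $G$-tree, a contradiction. ∎

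Note that (1) passes to subsets of $J$.

## 3. Adding one compact anticlique

Fix a countable base $\mathcal B$ for $X$ that contains $\emptyset$ and $X$ and is closed under finite unions. Let $Q$ consist of the pairs $(a,O)$ such that $O\in\mathcal B$ and $a\subseteq O$ is a finite anticlique. Order $Q$ by
$$(b,W)\le(a,O)\iff a\subseteq b\text{ and }W\subseteq O.$$

Let $(a,O)\in Q$, and list $a$ without repetition as $\{x^i:i<\ell\}$. Since $G\cup\Delta$ is closed, all sufficiently small neighborhoods $B_i\in\mathcal B$ of the points $x^i$ satisfy
$$\overline{B_i}\subseteq O,\qquad(\overline{B_i}\times\overline{B_j})\cap G=\emptyset\quad\text{for }i\ne j.\tag{2}$$

**Lemma 6.** *If $H\subseteq Q$ is generic, then the closure $K$ of $\bigcup\{a:(a,O)\in H\}$ is a compact anticlique.*

*Proof.* Given $(a,O)$ and a rational $\varepsilon>0$, choose sets $B_i$ as in (2) of diameter less than $\varepsilon$. The stronger condition $(a,\bigcup_iB_i)$ forces $K\subseteq\bigcup_i\overline{B_i}$. Every edge inside this union has length less than $\varepsilon$, and this remains true in the extension by (F1). By density, $K$ contains no edge. ∎

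Call an ultrafilter *uniform* if it contains no countable set.

**Lemma 7.** *Suppose there is no $G$-tree. Let $\langle p_\xi:\xi\in I\rangle$ be conditions in $Q$, with $I$ uncountable. Then there is an uncountable $J\subseteq I$ such that, for every uniform ultrafilter $\mathcal U$ on $J$, some $q\in Q$ satisfies*
$$\text{every }r\le q\text{ is compatible with }p_\xi\text{ for }\mathcal U\text{-almost all }\xi.\tag{3}$$

*Proof.* Since $\mathcal B$ is countable, there are an uncountable $J\subseteq I$ and fixed $\ell,O,B_0,\dots,B_{\ell-1}$ satisfying (2) such that, for all $\xi\in J$,
$$p_\xi=(a_\xi,O),\qquad a_\xi=\{x^i_\xi:i<\ell\},\qquad x^i_\xi\in B_i.$$
Applying Lemma 5 once for each $i<\ell$, shrink $J$ so that every family $\langle x^i_\xi:\xi\in J\rangle$ satisfies (1).

Given $\mathcal U$, use compactness to define $y^i=\lim_{\mathcal U}x^i_\xi\in\overline{B_i}$. By (2), $q=(\{y^i:i<\ell\},O)$ is a condition. Let $r=(b,W)\le q$. For each $i<\ell$, each of the following holds for $\mathcal U$-almost all $\xi$.

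* $x^i_\xi\in W$, because $W$ is a neighborhood of $y^i$.
* $x^i_\xi\notin N(z)$ for $z\in b\setminus\{y^i\}$. Indeed, $b$ is an anticlique containing $y^i$, so $y^i$ lies outside the closed set $N(z)\cup\{z\}$.
* $x^i_\xi\notin N(y^i)$. Indeed, (1) and uniformity give an $n$ such that $x^i_\xi\notin N_n(y^i)$ for almost all $\xi$, while $d(x^i_\xi,y^i)<2^{-n}$ for almost all $\xi$.

These are finitely many requirements. So for almost all $\xi$, the set $b\cup a_\xi$ is an anticlique contained in $W$. Since $W\subseteq O$, the condition $(b\cup a_\xi,W)$ then extends both $r$ and $p_\xi$. ∎

A sequence $\langle f_\xi:\xi<\omega_1\rangle$ in $\omega^\omega$ is *strongly unbounded* if $\{\xi:f_\xi\le g\}$ is countable for every $g\in\omega^\omega$. The existence of such a sequence implies $\mathfrak b=\aleph_1$.

**Lemma 8.** *If there is no $G$-tree, then $Q$ is ccc, and every strongly unbounded sequence remains strongly unbounded after forcing with $Q$.*

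*Proof.* Given conditions $p_\xi$ for $\xi<\omega_1$, take $J$ from Lemma 7, any uniform ultrafilter on $J$, and $q$ as in (3). Then $q$ has a common extension $r$ with some $p_\xi$. By (3) again, $r$ is compatible with some $p_\eta$, where $\eta\ne\xi$. So $p_\xi$ and $p_\eta$ are compatible, and $Q$ is ccc.

Now let $\langle f_\xi:\xi<\omega_1\rangle$ be strongly unbounded, and let $\dot g$ name an element of $\omega^\omega$. It suffices to show that
$$I=\{\xi:\text{some condition forces }f_\xi\le\dot g\}$$
is countable. Suppose not. Choose $p_\xi\Vdash f_\xi\le\dot g$ for each $\xi\in I$, and take $J\subseteq I$ from Lemma 7.

There is a $k$ such that $J_m=\{\xi\in J:f_\xi(k)>m\}$ is uncountable for every $m$. Otherwise, for each $k$ we could choose $h(k)$ so that $f_\xi(k)\le h(k)$ for all but countably many $\xi\in J$. Then $f_\xi\le h$ for uncountably many $\xi$, which is impossible.

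Fix such a $k$. The sets $J_m$ are uncountable and decreasing, so some uniform ultrafilter on $J$ contains them all. Take $q$ as in (3), and take $r\le q$ and $m$ with $r\Vdash\dot g(k)=m$. Then $r$ is compatible with $p_\xi$ for some $\xi\in J_m$. But $p_\xi$ forces $\dot g(k)\ge f_\xi(k)>m$, a contradiction. ∎

## 4. Proof of Theorem 2(b)

Suppose there is no $G$-tree, and let $\theta\ge\aleph_2$ be regular. First add Cohen reals $\vec f=\langle f_\xi:\xi<\omega_1\rangle$ in $\omega^\omega$, obtaining a model $V_0$. The sequence $\vec f$ is strongly unbounded in $V_0$: each $g\in\omega^\omega$ lies in the extension generated by countably many of the $f_\xi$, and the remaining ones are Cohen over that extension.

Over $V_0$, let $\langle P_\alpha:\alpha\le\theta\rangle$ be the finite support iteration of $Q$, reinterpreted at each stage. Let $H\subseteq P_\theta$ be generic, and write $H_\alpha=H\cap P_\alpha$ and $V_\alpha=V_0[H_\alpha]$. By Lemma 3, there is no $G$-tree at any stage. So Lemma 8 applies at every stage, and $P_\theta$ is ccc by (F2).

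**In $V_\theta$, $\mathfrak b=\aleph_1$.** We show by induction on $\alpha\le\theta$ that $\vec f$ is strongly unbounded in $V_\alpha$. Successor steps follow from Lemma 8, and limit steps of uncountable cofinality follow from (F2).

In the remaining case, let $\alpha=\sup_n\alpha_n$ with each $\alpha_n<\alpha$. Let $g\in\omega^\omega\cap V_\alpha$ have $P_\alpha$-name $\dot g$, and put
$$A_n=\{\xi:\exists p\in H_{\alpha_n}\ \ p\Vdash_{P_\alpha}f_\xi\le\dot g\}\in V_{\alpha_n}.$$
Since supports are finite, $\{\xi:f_\xi\le g\}=\bigcup_nA_n$. The pointwise supremum of $\{f_\xi:\xi\in A_n\}$ belongs to $V_{\alpha_n}$, and it is finite-valued because it is at most $g$. By the induction hypothesis, each $A_n$ is countable. Hence so is their union.

**In $V_\theta$, $\kappa(G)\ge\theta$.** Let $K_\beta$ be the compact anticlique added at stage $\beta$ by Lemma 6. Reinterpreted in $V_\theta$, it is still an anticlique by (F1).

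Let $A\subseteq X$ have size less than $\theta$. By (F2) and the regularity of $\theta$, all points of $A$ lie in a single $V_\alpha$ with $\alpha<\theta$. Let $\dot x$ be any $P_\alpha$-name for a point of $X$. The support of any condition in $P_\theta$ omits $\alpha+n$ for some $n<\omega$. Putting $(\{\dot x\},X)$ at that coordinate gives a stronger condition that forces $\dot x\in K_{\alpha+n}$. By density,
$$A\subseteq\bigcup_{n<\omega}K_{\alpha+n}.$$

This completes the proof of Theorem 2, and so of Theorem 1. ∎

## 5. Three questions of Adams and Zapletal

Question 1.2 of [1] asks for a characterization of the closed graphs for which $\mathfrak b<\kappa(G)$ is consistent. In the compact setting of that paper, with consistency understood as truth in a generic extension, Theorem 2 gives a combinatorial answer.

**Corollary 9.** *The inequality $\mathfrak b<\kappa(G)$ holds in some generic extension if and only if there is no $G$-tree.*

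Question 4.9 of [1] asks whether one can then force $\aleph_1=\mathfrak b<\kappa(G)=\theta$ for a given regular $\theta=\theta^{\aleph_0}$. The answer is yes, once the trivial exceptions $\theta=\aleph_1$ and $\kappa(G)=\infty$ are excluded.

**Corollary 10.** *Suppose that $\kappa(G)\ne\infty$ and that $\mathfrak b<\kappa(G)$ holds in some generic extension. If $\theta=\theta^{\aleph_0}\ge\aleph_2$ is regular, then some ccc extension satisfies $\aleph_1=\mathfrak b<\kappa(G)=2^{\aleph_0}=\theta$.*

*Proof.* There is no $G$-tree, so we may use the model of Section 4. Each iterand has size at most the continuum of its model, so the usual count of names gives $2^{\aleph_0}\le\theta$. The statement that countably many compact anticliques cover $X$ is $\Sigma^1_2$. It is false in $V$, so by Shoenfield absoluteness it is false in the extension. There we have $\theta\le\kappa(G)\le|X|\le2^{\aleph_0}\le\theta$. ∎

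Finally, [1, Example 5.1] considers the following closed graph of Todorcevic. Let $a_m\subseteq\omega$, for $m<\omega$, be pairwise disjoint infinite sets. Let $g_m$ be the increasing enumeration of $a_m\cup\{0,\dots,m-1\}$. Distinct $x,y\in2^\omega$ are adjacent if $y=x\circ g_m$ or $x=y\circ g_m$ for some $m$. Adams and Zapletal leave open whether $\kappa(G)\le\mathfrak b$ holds in ZFC for this graph.

**Corollary 11.** *For this graph, $\kappa(G)\le\mathfrak b$.*

*Proof.* For $x\ne y$, let $d(x,y)=2^{-k-1}$, where $k$ is the first coordinate at which they differ. Call a partial function $h$ from $\omega$ to $2$ *small* if its domain meets only finitely many of the sets $a_m$. The set $[h]=\{x\in2^\omega:h\subseteq x\}$ is nonempty and compact.

Let $h$ be small and fix $y\in[h]$. Given $n$, choose $m\ge n$ with $a_m\cap\operatorname{dom}h=\emptyset$. The partial functions $h$ and $y\circ g_m^{-1}$ overlap only below $m$, where both agree with $y$. So their union is a small function. Add one more value, chosen to disagree with $y$, to obtain a small function $h'$.

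Every $x\in[h']$ satisfies $x\ne y$, $x\circ g_m=y$ and $x\restriction m=y\restriction m$. Hence $[h']\subseteq[h]\cap N_n(y)$. Repeating this step from $h=\emptyset$ produces a $G$-tree, and Theorem 2(a) applies. ∎

We do not decide whether the absence of a $G$-tree implies countable loose number. None of the proofs above depends on this.
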